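\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Dir}{Dir}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem*{thmA}{Theorem \ref{thm:count}}
\newtheorem*{thmB}{Theorem \ref{thm:programs}}

\begin{document}
\title{Almost all Oriented Matroids are Non-Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}

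\begin{abstract}
We prove that the logarithm of the number of Euclidean oriented matroids on $n$ elements is $2^n/n^{5/2}$ up to a polylogarithmic factor. Hence almost no oriented matroid is Euclidean and almost no Euclidean oriented matroid is linear, which answers a question of Hochst\"attler and Wilhelmi. Moreover, almost all uniform oriented matroid programs are non-Euclidean.
\end{abstract}

\maketitle

\section{Introduction}

A non-degenerate pivot of the simplex method increases the objective value of a linear program, so it never leads back to an earlier vertex. An oriented matroid program has no objective values, and Edmonds, Fukuda and Mandel \cite{Fukuda,Mandel} discovered that its improving edges may form a cycle. Programs without such cycles are called \emph{Euclidean}, and so are the oriented matroids all of whose programs are Euclidean. Much of linear geometry survives in this class. For example, Euclidean oriented matroids have simplicial topes \cite{Mandel}, while general ones need not, as Gu and Knauer \cite{GuKnauer} have recently shown.

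Hochst\"attler and Wilhelmi \cite{HW} proved that the class is closed under lexicographic extensions. They deduced that every Euclidean oriented matroid is \emph{Mandel}, which means that it has an extension by an element $f$ in general position for which all programs with objective $f$ are Euclidean. The inclusions
\[ \text{linear} \subset \text{Euclidean} \subset \text{Mandel} \subset \text{all oriented matroids} \]
are known to be proper \cite{KnauerMarc,Wilhelmi}. Let $L_n$, $E_n$, $M_n$ and $O_n$ be the numbers of members of these four classes with groundset $[n]=\{1,\dots,n\}$ and arbitrary rank. Problem~5.1 of \cite{HW} asks for the asymptotics of $L_n/E_n$, $E_n/O_n$ and $L_n/O_n$.

Counting sign patterns of polynomials gives $\log L_n=O(n^3)$, see \cite{Alon}, whereas there are $2^{\Theta(n^{r-1})}$ oriented matroids of fixed rank $r\ge3$, see \cite{BLSWZ}, Section~7.4. So $L_n/O_n\to0$. We know of no earlier result deciding whether Euclideanness is the rule or the exception. We will prove:

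\begin{theorem}\label{thm:count}
There are constants $c,C>0$ such that for all large $n$
\[ c\,\frac{2^n}{n^{5/2}}\le \log E_n\le C\,\frac{2^n\log^3 n}{n^{5/2}}
\quad\text{and}\quad
c\,\frac{2^n}{n^{3/2}}\le \log M_n\le\log O_n\le C\,\frac{2^n}{n^{3/2}}. \]
\end{theorem}

\begin{corollary}
The three quotients tend to zero doubly exponentially:
\[ \log\frac{E_n}{L_n}=\frac{2^n}{n^{5/2+o(1)}},\qquad
\log\frac{O_n}{E_n}=\Theta\Big(\frac{2^n}{n^{3/2}}\Big),\qquad
\log\frac{O_n}{L_n}=\Theta\Big(\frac{2^n}{n^{3/2}}\Big). \]
Furthermore, almost no Mandel oriented matroid is Euclidean.
\end{corollary}

The same holds up to isomorphism and reorientation, since this changes the logarithms only by $O(n\log n)$.

The closest earlier work concerns ordinary matroids. The logarithm of their number is $\Theta(2^n/n^{3/2})$ by Knuth \cite{Knuth} and Bansal, Pendavingh and van der Pol \cite{BPP}, and our upper bound on $O_n$ is a short deduction from \cite{BPP}. Almost no matroid is representable by Nelson \cite{Nelson}. Nelson and van der Pol \cite{NvdP} found doubly exponentially many Ingleton matroids by avoiding V\'amos-like patterns in sparse paving matroids. Our lower bounds are of a similar nature. They combine the codes of Graham and Sloane \cite{GS} with the classical group law on an acnodal rational curve, see e.g.\ \cite{LinSwanepoel}.

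Section~\ref{sec:two} translates directed cycles into the language of chirotopes and uses the main theorem of \cite{HW} to reduce the count to the uniform case. Section~\ref{sec:three} contains the proof of Theorem~\ref{thm:count}. Its main part is the upper bound on $E_n$. We show that in a large family of chirotopes many signs can be prescribed independently, and that some choice of these signs creates a directed cycle.

The argument needs only a small portion of the programs to be Euclidean. The program $(\cO,g,f)$ is Euclidean if and only if $(\cO,f,g)$ is (\cite{HW}, Theorem~2.1), and we then call $\{g,f\}$ a \emph{Euclidean pair}. Let $T_n(t)$ be the number of uniform oriented matroids on $[n]$ with at least $t$ Euclidean pairs.

\begin{theorem}\label{thm:programs}
There are constants $c,C>0$ such that for all large $n$ and all integers $t$ with $n\log^2n\le t\le\binom n2$
\[ c\,\frac{2^n}{t\sqrt n}\le\log T_n(t)\le C\,\frac{2^n\log^2n}{t\sqrt n}. \]
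Almost every uniform oriented matroid on $[n]$ has only $O(n\log^2n)$ Euclidean programs among its $n(n-1)$ programs.
\end{theorem}

This is shown in Section~\ref{sec:four}.

\section{Preliminaries}\label{sec:two}

Our reference for oriented matroids is \cite{BLSWZ}. Logarithms have base $2$, implied constants are absolute, and $\mu_n=\binom{n}{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$. We identify signs with $1,0,-1$ and write $Z+ab$ for $Z\cup\{a,b\}$. A second index, as in $E_{n,r}$, fixes the rank, and $E^u_{n,r}$ counts the uniform Euclidean oriented matroids of rank $r$ on $[n]$.

\subsection{Chirotopes and stable families}

We describe an oriented matroid of rank $r$ by one of its two chirotopes $\pm\chi$. A set appearing as an argument of $\chi$ is listed in increasing order. If an $(r-2)$-set $Z$ is understood, we abbreviate $[ab]=\chi(Z,a,b)$. By \cite{BLSWZ}, 3.6.2, an alternating sign function is a chirotope if and only if its support is the family of bases of a matroid and for all $Z$ and all distinct $a,b,c,d\notin Z$
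\begin{equation}\label{eq:GP}
\{[ab][cd],\,-[ac][bd],\,[ad][bc]\}\ \text{ contains }\{+,-\}\text{ or equals }\{0\}.
\end{equation}

Two sets $U,V$ of equal size have \emph{distance} $|U\setminus V|$. They are \emph{adjacent} or \emph{neighbours} if their distance is $1$. A family of sets of equal size is \emph{stable} if no two of its members are adjacent. For $0<r<n$ the stable families of $r$-subsets of $[n]$ are exactly the families of non-bases of sparse paving matroids. We need the following bound.

\begin{theorem}[see \cite{BPP}]\label{thm:BPP}
Let $s_n$ be the maximum, over all $r$, of the number of stable families of $r$-subsets of $[n]$. Then $\log s_n=O(2^n/n^{3/2})$.
\end{theorem}

A family of $\{+,-\}$-valued functions on a set $\Omega$ \emph{shatters} $\cS\subseteq\Omega$ if every sign pattern on $\cS$ is the restriction of one of its members.

\begin{prop}\label{prop:sauer}
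Let $D\ge|\Omega|/n^2$. Then $\Omega$ has at most $(3n^2)^D$ subsets of size at most $D$. A family that shatters no set of size larger than $D$ has at most $(3n^2)^D$ members.
\end{prop}

\begin{proof}
We have $\sum_{i\le D}\binom{|\Omega|}{i}\le n^{2D}(1+n^{-2})^{|\Omega|}\le(3n^2)^D$. By the Sauer--Shelah Lemma \cite{Sauer,Shelah}, the sum on the left also bounds the size of the family.
\end{proof}

\subsection{Reading directions from the chirotope}

In a program $(\cO,g,f)$ the element $g$ is not a loop and $f\neq g$ is not a coloop. Let $X,X'$ be cocircuits with $X_g=X'_g=+$ that are comodular, i.e.\ their zero sets meet in a flat of corank $2$. Eliminating $g$ between $-X$ and $X'$ gives a unique cocircuit $W$. The pair is directed from $X$ to $X'$ if $W_f=+$ and undirected if $W_f=0$. The conformal comodular pairs are the edges of the graph $G_f$. A directed cycle in $G_f$ may use undirected edges but contains at least one directed edge. The program is Euclidean if there is no directed cycle.

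\begin{definition}
Let $\chi$ be a chirotope of rank $r$ and $g\ne f$. A \emph{point} is an $(r-1)$-set $H$ with $g,f\notin H$ and $\chi(H,g)\ne0$. For adjacent points $H=Z+a$ and $H'=Z+b$ we put
\begin{equation}\label{eq:dir}
\Dir(H,H')=[ab][ag][bg][gf]=-\Dir(H',H).
\end{equation}
A \emph{tour} is a cyclic sequence of points in which every step $(H,H')$ joins adjacent points and has $\Dir(H,H')\ge0$, and at least one step is positive.
\end{definition}

The four factors in \eqref{eq:dir} belong to the sets $H\cup H'$, $H+g$, $H'+g$ and $(H\cap H')+gf$. Such a translation is well known, compare \cite{RG}. We include the proof.

\begin{prop}\label{prop:tour}
A program $(\cO,g,f)$ is Euclidean if and only if it has no tour.
\end{prop}

\begin{proof}
A point $H$ defines the cocircuit $\chi(H,g)\chi(H,\cdot)$, which is positive on $g$. Let $X,X'$ be the cocircuits of $Z+a$ and $Z+b$. If $[ab]=0$, then $X=X'$. Otherwise they are comodular and $W=\varepsilon[g\,\cdot]$ for a sign $\varepsilon$. From $W_a=X'_a=[bg][ba]$ we get $\varepsilon=[ab][ag][bg]$. Hence $W_f=\Dir(Z+a,Z+b)$.

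A comodular pair is joined by a path in $G_f$ whose edges are all directed like the pair, and the cocircuits of a directed cycle are non-zero on $f$ (\cite{HW}, Proposition~2.6). By the first fact a tour yields a directed closed path, and thus a directed cycle.

Conversely, take a directed cycle. For each of its edges $(X,X')$ extend a basis $Z$ of the common zero set to bases $Z+a$ and $Z+b$ of the two zero sets. These are points by the second fact. Two bases of the same zero set are joined by a sequence of exchanges, each of which is a step with $[ab]=0$. Together, these steps form a tour.
\end{proof}

If $g$ is a loop or $f$ is a coloop, there are no points. So $\cO$ is Euclidean if and only if no choice of $g\neq f$ has a tour. A tour for $\chi(I,\cdot)$ on a subset of the groundset becomes a tour for $\chi$ when we add $I$ to every point. Thus Euclidean pairs stay Euclidean in minors.

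If $\chi$ is realized by vectors, the Grassmann--Pl\"ucker identity shows that
\begin{equation}\label{eq:height}
\Dir(H,H')=\operatorname{sign}\big(h(H')-h(H)\big),\quad\text{where } h(H)=\frac{\det(H,f)}{\det(H,g)}.
\end{equation}
We call $h(H)$ the \emph{height} of $H$.

\subsection{Reduction to the uniform case}

In the lexicographic extension by $p=[b_1^{\varepsilon_1},\dots,b_r^{\varepsilon_r}]$ the sign $\chi(H,p)$ is the first non-zero one among the $\varepsilon_i\chi(H,b_i)$, and it is $0$ if there is none.

\begin{theorem}[\cite{HW}, Theorem 1.2]\label{thm:HW}
If $\cO$ is Euclidean, then so are all its lexicographic extensions.
\end{theorem}

We use this theorem only in the next lemma.

\begin{lemma}[Perturbation Lemma]\label{lem:perturb}
For $0<r<n$ we have
\[ \log E_{n,r}=O(\log n)\cdot\Big(\log(2E^u_{n,r})+\frac1{n^2}\binom nr\Big). \]
\end{lemma}

\begin{proof}
Let $\chi$ be a Euclidean chirotope. For $e=1,\dots,n$ in turn, we draw a new uniformly random sign $\varepsilon$ and modify the current oriented matroid. If $e$ is not a loop, we choose a basis $\{e,b_2,\dots,b_r\}$ and extend by $p=[e^+,b_2^\varepsilon,\dots,b_r^\varepsilon]$. If $e$ is a loop, we choose any basis and extend by $p=[b_1^\varepsilon,\dots,b_r^\varepsilon]$. Then we delete $e$ and give its name to $p$.

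Such a step preserves all non-zero signs, and by Theorem~\ref{thm:HW} it preserves Euclideanness. A sign that becomes non-zero has the factor $\varepsilon$, so it is uniformly distributed. After the step, $H+e$ is a basis for every independent $(r-1)$-set $H$ avoiding $e$, and every smaller independent set avoiding $e$ lies in such an $H$. By induction, all subsets of $[e]$ with at most $r$ elements are then independent. Hence the final chirotope is uniform.

Let $\chi_1,\dots,\chi_\ell$ be the results of $\ell=\lceil2\log n\rceil+1$ independent runs. On a basis of $\chi$ they all equal $\chi$. On a non-basis they agree with probability $2^{1-\ell}\le n^{-2}$. So for some outcome they agree on at most $\binom nr/n^2$ non-bases. The set of these non-bases together with $\chi_1,\dots,\chi_\ell$ determines $\chi$, and Proposition~\ref{prop:sauer} bounds the number of such sets.
\end{proof}

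\section{Proof of Theorem~\ref{thm:count}}\label{sec:three}

\begin{thmA}
There are constants $c,C>0$ such that for all large $n$
\[ c\,\frac{2^n}{n^{5/2}}\le \log E_n\le C\,\frac{2^n\log^3 n}{n^{5/2}}
\quad\text{and}\quad
c\,\frac{2^n}{n^{3/2}}\le \log M_n\le\log O_n\le C\,\frac{2^n}{n^{3/2}}. \]
\end{thmA}

\subsection{Sketch of proof}

Think of a linear program with a stable family of non-bases, whose signs we may choose freely. A non-basis containing $g$ and $f$ is a line on which the objective is constant. A non-basis avoiding both is a degenerate vertex. If such lines and vertices form a closed polygon, suitable signs turn it into a directed cycle. For $r\approx n/2$ the polygons can be avoided by a family containing a fraction of about $1/n^2$ of all $r$-sets, although stable families reach the fraction $1/n$. This gives the lower bounds in Subsection~\ref{subs:resolutions}.

For the upper bound we have to recover this picture in an arbitrary family of Euclidean chirotopes. A shattered set takes the role of the non-bases. The difficulty is that the remaining signs along a polygon may change with the signs that we prescribe. In Subsection~\ref{subs:coupled} we pass to \emph{coupled} families, in which adjacent signs restrict each other. In Subsection~\ref{subs:pinning} we give up half of the shattered set in order to fix most of the remaining signs that matter. A counting argument in Subsection~\ref{subs:shattered} then finds a polygon along which all of them are fixed. Subsection~\ref{subs:first} collects the results.

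\subsection{Resolutions of linear oriented matroids}\label{subs:resolutions}

In this subsection let $2\le r\le n-2$, let $\alpha\colon[n]\to\mathbb Z_N$ be injective and let $s\in\mathbb Z_N$. We call $\alpha(B)=\sum_{e\in B}\alpha(e)$ the \emph{sum} of $B$. The family $\cD$ of all $r$-sets with sum $s$ is stable, and different pairs with the same sum are disjoint.

\begin{prop}\label{prop:resolution}
There is a linear chirotope $\chi_0$ whose non-bases are exactly the members of $\cD$. Every alternating sign function $\chi$ that agrees with $\chi_0$ outside $\cD$ is a chirotope.
\end{prop}

\begin{proof}
Represent the residues by $0,\dots,N-1$. Put $\theta_e=\pi(\alpha(e)+\frac12)/N$ and $x_e=-\cot\theta_e$. The $x_e$ are distinct real numbers and $\mathrm i-x_e$ has argument $\theta_e$. The real polynomials $F$ of degree at most $r$ with
\[ F(\mathrm i)\in\mathbb R\cdot\exp\big(\mathrm i\pi(s+\tfrac r2)/N\big) \]
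form a space of dimension $r$. We represent $e$ by the functional $F\mapsto F(x_e)$ on this space. An $r$-set $B$ is dependent if and only if the space contains $\prod_{e\in B}(x-x_e)$. Comparing arguments, this means $\alpha(B)=s$. This defines $\chi_0$.

The zeros of $\chi$ form a stable family, so its support is the family of bases of a matroid. In \eqref{eq:GP}, sets occurring in different products are adjacent. Hence at most one product involves a member of $\cD$. If one does, it vanishes for $\chi_0$. Then the other two are non-zero and opposite for $\chi_0$, and they are the same for $\chi$.
\end{proof}

We call $\chi$ a \emph{resolution}. Different resolutions define different oriented matroids, since they share the non-zero signs of $\chi_0$. Exactly $2^{|\cD|}$ of them are uniform.

\begin{lemma}[Resolution Lemma]\label{lem:resolution}
Let $\chi$ be a resolution, $g\ne f$ and $\sigma=\alpha(g)+\alpha(f)$. Assume that every $B\in\cD$ with $\chi(B)\ne0$ contains at most one pair with sum $\sigma$. Then there is no tour for $g$ and $f$. In particular, this holds for all resolutions if $\{g,f\}$ is the only pair with sum $\sigma$.
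\end{lemma}

\begin{proof}
Suppose otherwise and take a shortest tour.

First consider a point $H$ with $H+g\in\cD$. Let $H'$ be an adjacent point and write $H=Z+a$, $H'=Z+b$. The sets $Z+ab$, $Z+gf$, $Z+af$ and $Z+bg$ are neighbours of $H+g$, so they are not in $\cD$. Now \eqref{eq:GP} for $\chi_0$ gives $[ab][gf]=-[af][bg]\ne0$. Thus $\Dir(H,H')=-\chi(H,f)\chi(H,g)$ is non-zero and does not depend on $H'$. Such a point cannot lie on a tour.

Hence all points of our tour are points of $\chi_0$. The direction of a step for $\chi_0$ is either $0$ or its direction for $\chi$. By \eqref{eq:height} the height never decreases along the tour, so it is constant. Therefore every step $(H,H')$ satisfies
\begin{equation}\label{eq:level}
H\cup H'\in\cD\quad\text{or}\quad(H\cap H')+gf\in\cD.
\end{equation}

For $V\in\cD$ with $g,f\notin V$ we call the set of points contained in $V$ a \emph{vertex block}. For $U=Z+gf\in\cD$ we call the set of points containing $Z$ a \emph{line block}. As $\cD$ is stable, different blocks of the same kind are disjoint. The restriction of $\chi$ to $V+gf$ has corank $2$ and the contraction by $Z$ has rank $2$, so both are linear. By \eqref{eq:height} the directions inside a block are therefore given by a height function. So two consecutive steps inside one block could be replaced by a single step, or removed if they return to their start. By minimality this does not occur.

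Using \eqref{eq:level}, assign to each step a block containing both of its points. Consecutive blocks are different and have a common point, so vertex blocks and line blocks alternate. If the blocks of $V$ and $U=Z+gf$ meet, then $Z\subseteq V$ and the pair $V\setminus Z$ has sum $\sigma$. Since the pairs with sum $\sigma$ are disjoint, $U$ and $V$ contain the same number $\nu\ge1$ of them. This number is thus constant along the tour. The member of $\cD$ assigned to a positive step has a non-zero sign, whence $\nu=1$.

Now consider a step assigned to a vertex block $V$. The line blocks before and after it coincide, because for both of them $Z$ arises from $V$ by removing its only pair with sum $\sigma$. So this step and the preceding one lie in the same line block, a contradiction.
\end{proof}

\subsection{Coupled families}\label{subs:coupled}

We regard a uniform chirotope as a $\{+,-\}$-valued function on the $r$-sets.

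\begin{definition}
A family of uniform chirotopes with the same rank and groundset is \emph{coupled} if it shatters no pair of adjacent sets.
\end{definition}

Let $0<r<n$. For $1\le i<j\le n$ we define the \emph{class}
\[ \cC_{ij}=\big\{B\subseteq[n] : |B|=r,\ B\cap[j]=\{i,\dots,j-1\}\big\}. \]
Every $r$-set except $\{n-r+1,\dots,n\}$ lies in exactly one class. We disregard empty classes and identify $B\in\cC_{ij}$ with $B\setminus[j]$. The restriction of a uniform chirotope to $\cC_{ij}$ is then the chirotope of a minor on $\{j+1,\dots,n\}$ with
\begin{equation}\label{eq:minor}
n'=n-j \text{ elements,\quad rank } r'=r-(j-i),\quad\text{corank } n'-r'=n-r-i.
\end{equation}

\begin{lemma}\label{lem:decompose}
Let $\cU$ be a family of uniform chirotopes of rank $r$ on $[n]$. There are coupled families $\cF_{ij}$, consisting of restrictions of members of $\cU$ to $\cC_{ij}$, such that $|\cU|\le2\prod_{i,j}|\cF_{ij}|$.
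\end{lemma}

\begin{proof}
We reveal the signs of a member of $\cU$ in stages. We start with $\{n-r+1,\dots,n\}$ and continue with the classes in order of decreasing $i$ and, for equal $i$, of decreasing $j$. Given the earlier signs, there is a certain family of possible restrictions to $\cC_{ij}$. Let $\cF_{ij}$ be a largest of these families. Then the inequality holds.

Two adjacent members of $\cC_{ij}$ can be written as $Z+ai$ and $Z+bi$ with $a,b>j$. The sets $Z+ab$, $Z+aj$ and $Z+bj$ have their minimum above $i$. The set $Z+ij$ has minimum $i$ and contains $\{i,\dots,j\}$. So these four signs have been revealed earlier. Given them, one choice of $[ai]$ and $[bi]$ makes $[ab][ij]$, $-[ai][bj]$ and $[aj][bi]$ equal. This choice is excluded by \eqref{eq:GP}.
\end{proof}

\subsection{The Pinning Lemma and the Polygon Lemma}\label{subs:pinning}

In this and the next subsection let $2\le r\le n-2$ and let $\cF$ be a coupled family of rank $r$ on $n$ elements. Every set shattered by $\cF$ is stable.

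\begin{definition}
Let $\cF'\subseteq\cF$. A pair of $r$-sets at distance $2$ is \emph{rigid} for $\cF'$ if each of its four common neighbours has the same sign in all members of $\cF'$. Otherwise the pair is \emph{loose}.
\end{definition}

\begin{lemma}[Pinning Lemma]\label{lem:pinning}
Let $\cF$ shatter $\cS$. Then there are $\cT\subseteq\cS$ with $|\cT|\ge|\cS|/2$ and a family $\cF'\subseteq\cF$ shattering $\cT$ such that $\cT$ contains at most $6\binom nr$ pairs that are loose for $\cF'$.
\end{lemma}

\begin{proof}
Independently for each member of $\cS$, we put it into $\cT$ with probability $\frac12$ and otherwise pin it to a uniformly random sign. Let $\cF'$ consist of the members of $\cF$ that have the pinned signs. It shatters $\cT$.

Let $B$ be an $r$-set with $d$ neighbours in $\cS$. As $\cF$ is coupled, each of them has a sign that determines the sign of $B$, and it is pinned to that sign with probability $\frac14$. So the sign of $B$ varies in $\cF'$ with probability at most $(\frac34)^d$, and in that case $B$ accounts for at most $\binom d2$ loose pairs. We have $\binom d2(\frac34)^d<3$ for all $d$, the maximum being at $d=7,8$. By Markov's inequality there are more than $6\binom nr$ loose pairs with probability less than $\frac12$. On the other hand, $|\cT|\ge|\cS|/2$ has probability at least $\frac12$.
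\end{proof}

\begin{lemma}[Polygon Lemma]\label{lem:polygon}
Let $\cF'\subseteq\cF$ shatter $\cT$. Let $U_1,V_1,\dots,U_\ell,V_\ell$ with $\ell\ge2$ be distinct members of $\cT$ such that, with indices modulo $\ell$,
\[ U_i\setminus V_{i-1}=U_i\setminus V_i=\{g,f\}\quad\text{for all } i. \]
If none of the pairs $\{U_i,V_{i-1}\}$, $\{U_i,V_i\}$, $\{V_{i-1},V_i\}$, $\{U_i,U_{i+1}\}$ is loose for $\cF'$, then some member of $\cF'$ has a tour for $g$ and $f$.
\end{lemma}

\begin{proof}
Write $U_i=Z_i+gf$, $V_{i-1}=Z_i+a_ia_i'$ and $V_i=Z_i+b_ib_i'$. With $Y_i=V_i+gf$ we have
\[ U_i=Y_i\setminus\{b_i,b_i'\}\quad\text{and}\quad U_{i+1}=Y_i\setminus\{a_{i+1},a'_{i+1}\}. \]
Since $\cT$ is stable, $\{b_i,b_i'\}$ is disjoint from $\{a_i,a_i'\}$ and from $\{a_{i+1},a_{i+1}'\}$. So all pairs in the statement have distance $2$ and are rigid. Put $H_i=Z_i+a_i$ and $K_i=Z_i+b_i$. In the cyclic sequence $H_1,K_1,\dots,H_\ell,K_\ell$ consecutive points are adjacent. The following table lists all sets that enter the directions of its steps.
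\[
\begin{array}{l|l}
H_i+g & \text{common neighbour of } U_i \text{ and } V_{i-1}\\
K_i+g & \text{common neighbour of } U_i \text{ and } V_i\\
H_i\cup K_i=Z_i+a_ib_i & \text{common neighbour of } V_{i-1} \text{ and } V_i\\
(K_i\cap H_{i+1})+gf=Y_i\setminus\{b_i',a'_{i+1}\} & \text{common neighbour of } U_i \text{ and } U_{i+1}\\
(H_i\cap K_i)+gf & \text{equal to } U_i\\
K_i\cup H_{i+1} & \text{equal to } V_i
\end{array}
\]
The signs in the first four rows are constant on $\cF'$. Hence there are $\varepsilon_i,\delta_i\in\{+,-\}$ such that for all $\chi\in\cF'$
\[ \Dir(H_i,K_i)=\varepsilon_i\chi(U_i)\quad\text{and}\quad\Dir(K_i,H_{i+1})=\delta_i\chi(V_i). \]
As $\cF'$ shatters $\cT$, one of its members makes all these steps positive.
\end{proof}

\subsection{The size of a shattered set}\label{subs:shattered}

To find a polygon without loose pairs we need a lemma on graphs. Its proof uses the standard deletion method.

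\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a bipartite graph with $m$ edges and all degrees less than $2^\lambda$, where $\lambda$ is a positive integer. At each vertex $x$ let at most $b(x)$ pairs of incident edges be forbidden. If every cycle contains a forbidden pair, then
\[ m\le6\lambda\sum_x\big(1+\sqrt{b(x)}\big). \]
\end{lemma}

\begin{proof}
Suppose that $m$ is larger. As long as possible, delete a vertex $x$ whose current degree is at most $6\lambda(1+\sqrt{b(x)})$. This does not remove all edges. In the remaining graph every vertex has $\deg x>6\lambda$ and $b(x)<(\deg x)^2/(36\lambda^2)$.

Split each side of this graph into $\lambda$ parts according to $\lfloor\log\deg x\rfloor$. Among all $2\lambda$ parts, let $A$ have the largest degree sum $s$. Some part $A'$ on the other side is joined to $A$ by at least $s/\lambda$ edges. Let the degrees in $A$ lie in $[a,2a)$ and those in $A'$ in $[a',2a')$. Then $a,a'>3\lambda$, $|A|\le s/a$ and $|A'|\le s/a'$.

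Select each vertex of $A$ with probability $p=3\lambda/a'$ and each vertex of $A'$ with probability $p'=3\lambda/a$, all independently, and put $w=3\lambda s/(aa')$. In expectation the selected vertices induce at least $pp's/\lambda=3w$ edges, and there are at most $2w$ of them. The expected number of forbidden pairs of induced edges at vertices of $A$ is at most
\[ pp'^2\sum_{x\in A}b(x)<pp'^2\,\frac{2as}{36\lambda^2}=\frac w2, \]
and likewise for $A'$. So some selection has more edges than vertices and forbidden pairs together. After we delete one edge from each forbidden pair, it still contains a cycle, a contradiction.
\end{proof}

\begin{prop}\label{prop:key}
Let $\cG$ be a set of pairs that are Euclidean for all members of the coupled family $\cF$. Let $\cF$ shatter $\cS$, and let each member of $\cS$ be disjoint from at least $\tau>0$ pairs of $\cG$. Then, with $\lambda=\lceil\log n\rceil$,
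\[ |\cS|\le60\lambda\left(\frac{|\cG|}{\tau^2}\binom n{r+2}+\frac1\tau\sqrt{\binom nr\binom n{r+2}}\right). \]
\end{prop}

\begin{proof}
Take $\cT$ and $\cF'$ from the Pinning Lemma~\ref{lem:pinning} and let $\beta\le6\binom nr$ be the number of loose pairs in $\cT$. We define a bipartite graph $\Gamma$. One side consists of the $(V,P)\in\cT\times\cG$ with $P\cap V=\emptyset$, the other of the $(U,P)\in\cT\times\cG$ with $P\subseteq U$. We join $(V,P)$ and $(U,P)$ if $U\setminus V=P$. Let $\Gamma$ have $v\le|\cT||\cG|$ vertices and $m$ edges, and put $Q=m+v$.

For an $(r+2)$-set $Y$ let $d(Y)$ be the number of members of $\cT$ contained in $Y$, let $c(Y)\le d(Y)$ be the number of vertices $(V,P)$ with $V\cup P=Y$, and let $b(Y)$ be the number of loose pairs in $\cT$ with union $Y$. As $\cT$ is stable, the complements in $Y$ of those $d(Y)$ members are disjoint. So each of the $c(Y)$ vertices has degree $d(Y)-1<n$.

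Similarly, for an $(r-2)$-set $Z$ let $d(Z)$ count the members of $\cT$ containing $Z$, let $c(Z)\le d(Z)$ count the vertices $(U,P)$ with $U\setminus P=Z$, and let $b(Z)$ count the loose pairs in $\cT$ with intersection $Z$. These vertices have degree $d(Z)-1<n$. Summing the degrees on either side gives
\begin{equation}\label{eq:squares}
\sum_Yc(Y)^2\le Q,\qquad\sum_Zc(Z)^2\le Q,\qquad\text{while}\quad\sum_Yb(Y)=\sum_Zb(Z)=\beta.
\end{equation}

Delete the at most $2\beta$ edges for which $\{U,V\}$ is loose. Forbid two edges at a common vertex if the sets at their other ends form a loose pair. At a vertex belonging to $Y$ or $Z$ this forbids at most $b(Y)$ or $b(Z)$ pairs. Along a cycle of the remaining graph $P$ is constant. If the cycle had no forbidden pair, its sets would satisfy the assumptions of the Polygon Lemma~\ref{lem:polygon} with $\{g,f\}=P\in\cG$, which is impossible. Hence Lemma~\ref{lem:graph}, the Cauchy--Schwarz inequality and \eqref{eq:squares} yield
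\begin{align*}
m-2\beta&\le6\lambda\Big(v+\sum_Yc(Y)\sqrt{b(Y)}+\sum_Zc(Z)\sqrt{b(Z)}\Big)\\
&\le6\lambda v+12\lambda\sqrt{Q\beta}\ \le\ 6\lambda v+\frac Q2+72\lambda^2\beta.
\end{align*}
Thus $Q\le14\lambda v+148\lambda^2\beta$. On the other hand $\sum_Yc(Y)\ge\tau|\cT|$. Another application of Cauchy--Schwarz gives
\[ \tau^2|\cT|^2\le\binom n{r+2}Q\le\binom n{r+2}\Big(14\lambda|\cG||\cT|+900\lambda^2\binom nr\Big). \]
An inequality $x^2\le Ax+B$ with $A,B\ge0$ implies $x\le A+\sqrt B$. The claim now follows from $|\cS|\le2|\cT|$.
\end{proof}

\begin{corollary}\label{cor:allpairs}
If all members of the coupled family $\cF$ are Euclidean and $k=\min(r,n-r)$, then $\log|\cF|=O\big(\binom nr k^{-2}\log^2n\big)$.
\end{corollary}

\begin{proof}
Let $\cG$ consist of all pairs and let $\tau=\binom{n-r}2$. We have $\binom n{r+2}=\tau\binom nr/\binom{r+2}2$ and $\tau\binom{r+2}2\ge r^2(n-r)^2/8\ge k^2n^2/32$. By Proposition~\ref{prop:key} every shattered set has size $O\big(\binom nrk^{-2}\log n\big)$. Now apply Proposition~\ref{prop:sauer}.
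\end{proof}

\subsection{First Main Theorem}\label{subs:first}

We first state the bounds for each rank separately.

\begin{theorem}\label{thm:rank}
Let $2\le r\le n-2$ and $k=\min(r,n-r)$.
\begin{enumerate}
\item There are at least $2^{\binom nr/n}$ uniform Mandel oriented matroids of rank $r$ on $[n]$.
\item $\displaystyle\log E^u_{n,r}\ge\frac1{16n^2}\binom nr$ and $\displaystyle\log E_{n,r}\ge\frac1{2(n+r^4)}\binom nr$.
\item If $k\ge\sqrt n$, then
\[ \log E^u_{n,r}=O\Big(\frac{\log^2n}{k^2}\binom nr\Big)\quad\text{and}\quad\log E_{n,r}=O\Big(\frac{\log^3n}{k^2}\binom nr\Big). \]
\end{enumerate}
\end{theorem}

\begin{proof}
ad (i): We apply Subsection~\ref{subs:resolutions} to the groundset $[n]+f$ with $N=2n$, $\alpha(e)=2e$ for $e\in[n]$ and $\alpha(f)=1$. For some even $s$ we have $|\cD|\ge\binom nr/n$, and no member of $\cD$ contains $f$. Each pair $\{g,f\}$ is the only one with its sum. By the Resolution Lemma~\ref{lem:resolution}, deleting $f$ from the uniform resolutions gives $2^{|\cD|}$ different Mandel oriented matroids.

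ad (ii): Let $p$ be a prime with $n\le p\le2n$. The integers $2pe+(e^2\bmod p)$ with $0\le e<n$ are less than $2p^2$, and their pairwise sums are distinct \cite{ET}. Use them as the values of $\alpha$ with $N=4p^2\le16n^2$, and choose $s$ with $|\cD|\ge\binom nr/N$. By the Resolution Lemma all resolutions are Euclidean.

For the second bound let $N=n+r^4$ and let $\alpha$ be a uniformly random injection. Two disjoint pairs have the same sum with probability at most $1/(N-3)\le r^{-4}$. An $r$-set contains $3\binom r4\le r^4/8$ such couples of pairs. So for some $\alpha$ at least half of all $r$-sets contain no two pairs with the same sum. For some $s$ at least $\binom nr/(2N)$ of these sets lie in $\cD$. Give them arbitrary signs and give the sign $0$ to the rest of $\cD$. The Resolution Lemma applies to all $g$ and $f$.

ad (iii): We may assume that $n$ is large. Apply Lemma~\ref{lem:decompose} to the family of all uniform Euclidean chirotopes. The members of each $\cF_{ij}$ are Euclidean. If $j-i\le r/2$ and $i\le(n-r)/2$, then their rank and corank are at least $k/2$ by \eqref{eq:minor}. Corollary~\ref{cor:allpairs} gives $\log|\cF_{ij}|=O(|\cC_{ij}|k^{-2}\log^2n)$, and these terms add up to the required bound.

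For the other classes we use $\log|\cF_{ij}|\le|\cC_{ij}|$. Their members avoid the first $\lfloor(n-r)/2\rfloor$ elements or contain more than $r/2$ consecutive elements. A random $r$-set avoids a given $\ell$-set with probability at most $\exp(-\ell r/n)$ and contains it with probability at most $\exp(-\ell(n-r)/n)$. Since $r(n-r)/n\ge k/2$, these classes contain a fraction $O(n\exp(-k/4))=O(n^{-2})$ of all $r$-sets. This proves the bound on $E^u_{n,r}$. The Perturbation Lemma~\ref{lem:perturb} gives the bound on $E_{n,r}$.
\end{proof}

It remains to bound the number of all oriented matroids.

\begin{prop}\label{prop:all}
$\log O_n=O(2^n/n^{3/2})$.
\end{prop}

\begin{proof}
Let $x_n$ be the largest number of rank-preserving extensions by an element $f$ that an oriented matroid $\cO$ on $n$ elements can have. In rank $0$ there is only one. Otherwise fix a chirotope of $\cO$ and an element $g$ that is not a loop. There are at most $x_{n-1}$ choices for $(\cO\cup f)/g$. Such a choice determines the sign of $f$ in all cocircuits of $\cO$ that vanish on $g$, and hence all directions \eqref{eq:dir}. We still have to specify $\varphi(H)=\chi(H,g)\chi(H,f)$ for all points $H$.

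Multiplying \eqref{eq:GP} for $a,b,g,f$ by $[ag][bg]$ gives the three signs $\Dir(H,H')$, $-\varphi(H')$ and $\varphi(H)$. Hence $\Dir(H,H')\ge0$ implies $\varphi(H)\le\varphi(H')$. So each of the sets $\{\varphi>0\}$ and $\{\varphi\ge0\}$ is closed under steps with $\Dir\ge0$. It is determined by a minimal subset from which all of its points can be reached by such steps. This subset is stable, because of two adjacent points one can be reached from the other. We obtain $x_n\le x_{n-1}s_{n-1}^2$ and $O_n\le O_{n-1}(x_{n-1}+1)$. The claim follows from Theorem~\ref{thm:BPP} by summing the logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The lower bounds are Theorem~\ref{thm:rank} (i) and (ii) for $r=\lfloor n/2\rfloor$, and the upper bound on $O_n$ is Proposition~\ref{prop:all}. For $n/3\le r\le2n/3$, Theorem~\ref{thm:rank} (iii) gives $\log E_{n,r}=O(\mu_nn^{-2}\log^3n)$. For the other ranks $\binom nr\le2^{0.92n}$, and the trivial bound $3^{\binom nr}$ suffices. Summing over the $n+1$ ranks completes the proof.
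\end{proof}

\section{Proof of Theorem~\ref{thm:programs}}\label{sec:four}

\begin{thmB}
There are constants $c,C>0$ such that for all large $n$ and all integers $t$ with $n\log^2n\le t\le\binom n2$
\[ c\,\frac{2^n}{t\sqrt n}\le\log T_n(t)\le C\,\frac{2^n\log^2n}{t\sqrt n}. \]
Almost every uniform oriented matroid on $[n]$ has only $O(n\log^2n)$ Euclidean programs among its $n(n-1)$ programs.
\end{thmB}

\subsection{Sketch of proof}

For the lower bound we choose $\alpha$ in a group of order $O(t)$ such that $t$ pairs have unique sums. For the upper bound we fix $t$ Euclidean pairs. Nearly all sets are disjoint from a constant fraction of them, so Proposition~\ref{prop:key} applies with $\tau$ of order $t$.

\subsection{Typical sets}

Let $\cG$ be a set of $t\ge n\log^2n$ pairs in $[n]$. We call a subset of $[n]$ \emph{typical} if it is disjoint from at least $t/16$ pairs of $\cG$.

\begin{lemma}\label{lem:typical}
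All but $O(2^n/n^3)$ subsets of $[n]$ are typical.
\end{lemma}

\begin{proof}
Split $\cG$ into $n$ matchings according to $g+f\bmod n$. Call a matching large if it has at least $t/(2n)$ pairs. The large matchings contain at least $t/2$ pairs in total. In a matching of size $\ell$, the number of pairs disjoint from a uniformly random subset is binomially distributed with mean $\ell/4$. By Chernoff's bound it is less than $\ell/8$ with probability at most $\exp(-\ell/32)$. For a subset that is not typical this happens in some large matching. The probability of that is at most $n\exp(-t/(64n))=O(n^{-3})$.
\end{proof}

\subsection{Second Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:programs}]
We begin with the lower bound and take $r=\lfloor n/2\rfloor$. For $t>n^2/5$ it follows from Theorem~\ref{thm:rank} (ii). Otherwise let $q=\lceil2t/n\rceil\le n/2$ and $N=3nq\le9t$. As values of $\alpha$ we take
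\[ 3i\quad(0\le i<n-q)\qquad\text{and}\qquad3nj+1\quad(0\le j<q). \]
There are $q(n-q)\ge t$ pairs with one value of each kind. Their sums are distinct modulo $N$, and no other pair has a sum congruent to $1$ modulo $3$. By the Resolution Lemma~\ref{lem:resolution} these pairs are Euclidean in all uniform resolutions. A suitable $s$ gives $\log T_n(t)\ge\mu_n/(9t)$.

For the upper bound we may again disregard the ranks outside $[n/3,2n/3]$. There are at most $n2^{n^2}$ ways to fix the rank and a set $\cG$ of exactly $t$ pairs. Apply Lemma~\ref{lem:decompose} to the family $\cU$ of uniform chirotopes of this rank for which all pairs of $\cG$ are Euclidean. Let $J=\lceil4\log n\rceil$. The classes with $j>J$ contain at most $\sum_{j>J}j2^{n-j}=O(2^n/n^3)$ sets. For these sets, and for all sets that are not typical, we allow both signs.

Now let $j\le J$. The members of $\cF_{ij}$ have rank and corank at least $2$, and the pairs of $\cG$ inside $\{j+1,\dots,n\}$ are Euclidean for all of them. A typical member of $\cC_{ij}$ is disjoint from at least $t/16-Jn\ge t/32$ of these pairs. By Proposition~\ref{prop:key}, any set of typical members that is shattered by $\cF_{ij}$ has size $O(\mu_{n-j}t^{-1}\log n)$. By Proposition~\ref{prop:sauer}, the logarithm of the number of restrictions of $\cF_{ij}$ to the typical members is $O(\mu_{n-j}t^{-1}\log^2n)$. With Lemma~\ref{lem:typical} and $\mu_{n-j}=O(2^{-j}\mu_n)$ we obtain
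\[ \log|\cU|=O\Big(\frac{2^n}{n^3}+\sum_{j\le J}j\,2^{-j}\,\frac{\mu_n\log^2n}t\Big)=O\Big(\frac{\mu_n\log^2n}t\Big). \]
This proves the upper bound.

Finally let $t=\lceil C'n\log^2n\rceil$ with a sufficiently large constant $C'$. Then $T_n(t)\le2^{\mu_n/(2n)}$, while there are at least $2^{\mu_n/n}$ uniform oriented matroids by Theorem~\ref{thm:rank}~(i). So all but a fraction $2^{-\mu_n/(2n)}$ of them have fewer than $2t$ Euclidean programs.
\end{proof}

\section{Concluding Remarks}

An oriented matroid with an adjoint is Euclidean, see \cite{BLSWZ}, Section~7.5. Hence almost no oriented matroid has an adjoint. The Mandel property behaves differently, since $\log M_n$ and $\log O_n$ have the same order. We do not know whether $M_n/O_n$ tends to zero.

Our bounds on $\log E_n$ differ by a factor $\log^3n$. One logarithm comes from each of Proposition~\ref{prop:sauer}, Lemma~\ref{lem:perturb} and Lemma~\ref{lem:graph}. We expect the lower bound to give the right order.

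The separation in Theorem~\ref{thm:count} is a phenomenon of large rank. By Theorem~\ref{thm:rank} we have $\log E_{n,r}=o(\log O_{n,r})$ as soon as $\min(r,n-r)$ grows faster than $\sqrt n\log^{3/2}n$. For fixed $r\ge3$, however, part (ii) of that theorem gives $\log E_{n,r}=\Theta(n^{r-1})$, which is the order of $\log O_{n,r}$. Since $\log L_{n,r}=O(n\log n)$ for fixed $r$ \cite{Alon}, almost no Euclidean oriented matroid of such a rank is linear. The other quotient is not decided by the orders of the logarithms. Likewise, Theorem~\ref{thm:programs} leaves room for a few Euclidean programs in a typical oriented matroid.

\begin{problem}
Does $E_{n,r}/O_{n,r}$ tend to zero for every fixed $r\ge4$? Is it true that almost all oriented matroids on $n$ elements have no Euclidean program at all?
\end{problem}

\end{document}
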